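\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof for Matroid Optimization\\ with a Fast Imprecise Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An expensive \emph{clean} independence oracle can be used more sparingly when a free but unreliable \emph{dirty} oracle is available as well. Eberle, Hommelsheim, Lindermayr, Liu, Megow, and Schl\"oter proved that a maximum-weight basis of an $n$-element matroid can be found with a number of clean queries that depends smoothly on the error of the dirty oracle and never exceeds $(1+\frac1k)n$. We give a short proof of their theorem. We run the greedy algorithm, test whole blocks of a dirty basis at once, halve a block when its test fails, and stop using blocks after $\floor{n/k}$ halvings. Both guarantees follow from one count of the queries, and the only fact about matroids that we need is that the greedy algorithm is correct. The resulting bound is slightly stronger than the original one.
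\end{abstract}

\section{Introduction}

We revisit the problem of computing a maximum-weight basis of a matroid in the \emph{two-oracle model} of Eberle, Hommelsheim, Lindermayr, Liu, Megow, and Schl\"oter~\cite{EHLLMS}.

A matroid $\cM=(E,\cI)$ on $n$ elements is usually accessed through an oracle that tells whether a given set is independent. The greedy algorithm finds a maximum-weight basis with one query per element~\cite{Edmonds}. In the two-oracle model, queries to this \emph{clean} oracle are the only cost. The algorithm may also consult, for free, the \emph{dirty} oracle of a second matroid $\cM_d$ on the same ground set. For example, $\cM$ may describe the forests of a network and $\cM_d$ those of an older copy of it. Nothing is promised about how similar the two matroids are.

As usual for algorithms with predictions~\cite{MV}, one asks for few clean queries when $\cM_d=\cM$ (\emph{consistency}), for a bound that grows moderately with the error (\emph{smoothness}), and for not many more than $n$ queries on any input (\emph{robustness}). The main theorem of Eberle et al.~\cite[Theorem~3.8]{EHLLMS} achieves all three. For every integer $k\ge1$, it gives an algorithm that computes a maximum-weight basis of $\cM$ with at most
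\begin{equation}\label{eq:original}
\min\Big\{n-r+k+\eta_A(k+1)+\eta_R(k+1)\ceil{\log_2 r_d},\ \Big(1+\frac1k\Big)n\Big\}
\end{equation}
clean queries. Here $r$ and $r_d$ are the ranks of $\cM$ and $\cM_d$. The errors $\eta_A$ and $\eta_R$, which the algorithm does not know, count the additions and removals that turn an optimal dirty basis into an optimal clean one.

\subsection{Our results}

Our contribution is a simpler proof of this theorem, by means of a simpler algorithm.

\begin{enumerate}
\item \textbf{A short proof:} For every integer $k\ge1$, Algorithm~\ref{alg:main} computes a maximum-weight basis of $\cM$ with at most
\[
\min\Big\{n-r+k+2\eta_A+\eta_R(k+1)\ceil{\log_2 r_d},\ \Big(1+\frac1k\Big)n\Big\}
\]
clean queries (Theorem~\ref{thm:main}). Since $2\le k+1$, this implies~\eqref{eq:original}.
\end{enumerate}

The proof in~\cite{EHLLMS} repairs the dirty basis by additions and removals. It justifies the removals by an invariant based on circuit elimination, and it bounds the number of modifications by an extremal basis-exchange argument. To obtain robustness, it then passes to a second algorithm that alternates between linear and binary search. The two terms of~\eqref{eq:original} are analyzed separately, the second by dividing the run into three kinds of segments.

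Two observations let us do without these steps. First, our algorithm makes exactly the decisions of the greedy algorithm and uses the dirty basis only to confirm several of them with one query. So there is nothing to repair, and the number of modifications is a property of the greedy basis alone. Second, robustness needs only a cap on the number of wasted queries. Once $\floor{n/k}$ queries have been wasted, the error is provably so large that the first term of~\eqref{eq:original} pays for finishing with the plain greedy algorithm.

The same count gives a little more.

\begin{enumerate}
\item[2.] \textbf{Small errors:} If $\eta_R\ceil{\log_2 r_d}<\floor{n/k}$, the algorithm makes at most $n-r+1+2\eta_A+2\eta_R\ceil{\log_2 r_d}$ clean queries, a bound that does not involve $k$ (Section~\ref{sec:small}).
\item[3.] \textbf{Other settings:} The same algorithm attains the sharper bound of~\cite{EHLLMS} for unit weights, and it simulates the greedy algorithm on every downward-closed set system (Sections~\ref{sec:unit} and~\ref{sec:general}).
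\end{enumerate}

\subsection{Further related work}

\noindent\textbf{Two oracles and predictions.\ }
The closest work is~\cite{EHLLMS}, and we know of no other proof of its main theorem. We take two ideas from it: breaking ties in favor of the dirty basis, and charging one renewed independence test to each added element. Abandoning a prediction once it has cost too much is a common device, familiar from ski rental with predictions~\cite{PSK}. Reverting to the greedy algorithm also appears in the unweighted warm-up and in the rank-oracle algorithm of~\cite{EHLLMS}. Clean and dirty comparisons were studied earlier for sorting by Bai and Coester~\cite{BC}. More recent papers on bases use different query models, with uncertain weights and predictions~\cite{DHMS} or with query costs that depend on the size of the set~\cite{BHJM}.

\medskip
\noindent\textbf{Group testing and diagnosis.\ }
Halving a set that fails a test is the classical bisecting strategy of group testing; see Du and Hwang~\cite{DH}. The algorithms QuickXplain of Junker~\cite{Junker} and FastDiag of Felfernig, Schubert, and Zehentner~\cite{FSZ} use halving to find lexicographically preferred conflicts and repairs in a system of constraints. Our halving step is of this kind, and its logarithmic analysis is standard. What we add is a way to interleave it with elements outside the predicted set, and the observation that a plain budget then yields~\eqref{eq:original}.

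\subsection{Preliminaries}

\noindent\textbf{Matroids.\ }
A \emph{matroid} $\cM=(E,\cI)$ consists of a finite set $E$ and a nonempty, downward-closed family $\cI$ of \emph{independent} subsets of $E$ such that, whenever $I,J\in\cI$ and $|I|<|J|$, some $e\in J\setminus I$ has $I+e\in\cI$. Here $I+e$ stands for $I\cup\{e\}$. The maximal independent sets are the \emph{bases}, and their common size is the \emph{rank}. Each element has a known weight $w_e\ge0$, and $w(S)=\sum_{e\in S}w_e$.

Given an order $e_1,\dots,e_n$ of $E$, let $S_{<i}=S\cap\{e_1,\dots,e_{i-1}\}$. The \emph{greedy set} $G$ is defined by the rule
\begin{equation}\label{eq:greedy}
e_i\in G\quad\Longleftrightarrow\quad G_{<i}+e_i\in\cI .
\end{equation}
It is independent by construction. The only external result in our proof is the following.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:greedy}
In a matroid, the greedy set of any order of non-increasing weight is a maximum-weight basis.
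\end{theorem}

\noindent\textbf{The error measure.\ }
Let $\cB^*$ and $\cB_d^*$ be the families of maximum-weight bases of $\cM$ and $\cM_d$. The errors defined in~\cite{EHLLMS} are
\[
\eta_A=\max_{S\in\cB_d^*}\ \min_{B^*\in\cB^*}|B^*\setminus S|
\qquad\text{and}\qquad
\eta_R=\max_{S\in\cB_d^*}\ \min_{B^*\in\cB^*}|S\setminus B^*| .
\]
We use the dirty oracle only to compute one basis $B_d\in\cB_d^*$ at the start. From now on, every query is a clean query. We write $L=\ceil{\log_2 r_d}$, with $L=0$ if $r_d=0$.

\subsection{Organization of the paper}

Section~\ref{sec:warmup} illustrates the idea for unit weights. Section~\ref{sec:weighted} contains the algorithm and the complete proof, and does not depend on the warm-up. Section~\ref{sec:extensions} collects further consequences.

\section{Warm-up: computing an unweighted basis}\label{sec:warmup}

With unit weights, we may deal with all of $B_d$ before the other elements. Start with $B=\emptyset$ and the single \emph{block} $B_d$. Take the next block $X$ and ask whether $B\cup X$ is independent. If it is, add $X$ to $B$. If it is not, discard $X$ when it is a single element, and split it into two halves otherwise. When no block remains, try the elements of $E\setminus B_d$ one at a time.

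A query that does not cause a split settles at least one element, as a query of the greedy algorithm does. So a run with $s$ splits costs at most $n+s$ queries. This suggests stopping after $\floor{n/k}$ splits and trying all unsettled elements one at a time, which gives robustness $(1+\frac1k)n$. Stopping does not spoil the error-dependent bound. If it happens, then $n<k(s+1)$, so the whole run costs less than $k+(k+1)s$. And $s$ is at most $L$ times the number of discarded elements of $B_d$, since every block that is split contains such an element.

With general weights, a block that passes its test cannot be added at once. Let $\cM$ be the uniform matroid of rank two on $e_1,e_2,e_3$, with strictly decreasing weights, and let $B_d=\{e_1,e_3\}$. Then $B_d$ is independent, but the optimal basis is $\{e_1,e_2\}$. The remedy is to remember the block that passed, and to accept its elements without a query as the scan reaches them, until an element outside the block is accepted.

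\section{Computing a maximum-weight basis}\label{sec:weighted}

Order $E$ by non-increasing weight, and among elements of equal weight put those of $B_d$ first. Let $G$ be the greedy set of $\cM$ for this order, and let
\[
A=G\setminus B_d\qquad\text{and}\qquad R=B_d\setminus G .
\]
The usual perturbation argument shows that $G$ is an optimal basis closest to $B_d$.

\begin{lemma}\label{lem:closest}
We have $G\in\cB^*$, $|A|\le\eta_A$, and $|R|\le\eta_R$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be smaller than every positive difference of two weights. Our order remains non-increasing if we raise the weights in $B_d$ by $\varepsilon$. By Theorem~\ref{thm:greedy}, $G$ is a maximum-weight basis both before and after this change. So every $B^*\in\cB^*$ satisfies $w(B^*)=w(G)$ and
\[
w(B^*)+\varepsilon|B^*\cap B_d|\le w(G)+\varepsilon|G\cap B_d| .
\]
Hence $|B^*\cap B_d|\le|G\cap B_d|$. As $|B^*|=|G|$, this gives $|A|\le|B^*\setminus B_d|$ and $|R|\le|B_d\setminus B^*|$. Now minimize over $B^*$.
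\end{proof}

Algorithm~\ref{alg:main} computes $G$. It maintains a partition of $B_d$ into \emph{blocks}, starting with $B_d$ itself. To \emph{split} a block $X$ is to replace it by its first $\ceil{|X|/2}$ elements and its last $\floor{|X|/2}$ elements. Thus every block consists of consecutive elements of $B_d$, although elements of $E\setminus B_d$ may lie between them. The variable $B$ holds the elements accepted so far, $C$ is the last set $X$ that passed a test, and $s$ counts the splits.

\begin{algorithm}[ht]
\caption{Find a maximum-weight basis (greedy with block queries)}\label{alg:main}
\DontPrintSemicolon
\KwIn{dirty basis $B_d$, oracle for $\cI$, integer budget $t\ge0$}
$B\gets\emptyset$; $C\gets\emptyset$; $s\gets0$; $i\gets1$; the only block is $B_d$\;
\While{$i\le n$}{
  let $X$ be the block containing $e_i$ if $e_i\in B_d$ and $s<t$, and $X=\{e_i\}$ otherwise\;
  \uIf{$e_i\in C$}{
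    $B\gets B+e_i$; $i\gets i+1$ \tcp*{free acceptance}
  }
  \uElseIf{$B\cup X\in\cI$}{
    $B\gets B+e_i$; $C\gets X$; $i\gets i+1$ \tcp*{paid acceptance}
  }
  \uElseIf{$X=\{e_i\}$}{
    $i\gets i+1$ \tcp*{rejection}
  }
  \Else{
    split $X$; $s\gets s+1$ \tcp*{split}
  }
}
\KwRet{$B$}\;
\end{algorithm}

A free acceptance costs no query, and an iteration of any of the other three types costs exactly one. A split can occur only when $s<t$, so $s\le t$ throughout. Every iteration increases $i$ or $s$, and hence the algorithm terminates.

\begin{lemma}\label{lem:correct}
Between iterations, $B=G_{<i}$ and $B\cup C\in\cI$. In particular, the algorithm returns $G$.
\end{lemma}

\begin{proof}
Both statements hold initially. A free acceptance leaves $B\cup C$ unchanged, and a paid acceptance makes it equal to the set just found independent. In both cases this set contains $B+e_i$, so $e_i\in G$ by~\eqref{eq:greedy}. At a rejection, $B+e_i$ is dependent, so $e_i\notin G$. A split changes none of $B$, $C$, and $i$.
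\end{proof}

The answers also certify the output, as the model of~\cite{EHLLMS} requires. The last set found independent, if there is one, contains $G$, and for each $e_i\notin G$ the set $G_{<i}+e_i$ was found dependent.

From now on, $s$ denotes the total number of splits and $p$ the total number of paid acceptances. There are $n-r$ rejections, so the number of queries is exactly
\begin{equation}\label{eq:count}
Q=n-r+s+p .
\end{equation}
We charge the splits to $R$, and the paid acceptances to the blocks and to $A$.

\begin{lemma}\label{lem:splits}
We have $s\le L\,|R|$.
\end{lemma}

\begin{proof}
When a block $X$ is split, $B\cup X$ is dependent and $B\subseteq G$. As $G$ is independent, $X\not\subseteq G$, so $X$ contains an element of $R$. The block of a fixed element starts with size at most $2^L$, each split halves this upper bound, and a singleton is never split. So each element lies in at most $L$ blocks that are split.
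\end{proof}

\begin{lemma}\label{lem:paid}
If $s<t$, then $p\le s+1+2|A|$.
\end{lemma}

\begin{proof}
Since the budget is never exhausted, $X$ is the block of $e_i$ whenever $e_i\in B_d$. List the elements with a paid acceptance in order as $f_1,\dots,f_p$. At most $|A|$ entries lie outside $B_d$, and at most $|A|$ further entries directly follow one of these. We show that every other entry $f_j$ is the first entry from its block in the final partition. This suffices, because that partition has $s+1$ blocks.

The claim is clear for $j=1$. Otherwise, $f_{j-1}$ and $f_j$ both lie in $B_d$. Accepting $f_{j-1}$ set $C$ to the block of $f_{j-1}$ at that time, which contains the final block of $f_{j-1}$. The set $C$ did not change until $f_j$ was accepted, and $f_j\notin C$ because that acceptance was not free. So the final block of $f_j$ comes after that of $f_{j-1}$, and it contains none of $f_1,\dots,f_{j-1}$.
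\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, Algorithm~\ref{alg:main} with $t=\floor{n/k}$ computes a maximum-weight basis of $\cM$, without knowing $\eta_A$ or $\eta_R$, using at most
\[
\min\Big\{n-r+k+2\eta_A+\eta_R(k+1)\ceil{\log_2 r_d},\ \Big(1+\frac1k\Big)n\Big\}
\]
clean queries. In particular, it satisfies the bound~\eqref{eq:original}.
\end{theorem}

\begin{proof}
The output is a maximum-weight basis by Lemmas~\ref{lem:closest} and~\ref{lem:correct}. Since $p\le r$ and $s\le n/k$, equation~\eqref{eq:count} gives $Q\le(1+\frac1k)n$.

If $s<t$, then $p\le s+1+2|A|$ by Lemma~\ref{lem:paid}. If $s=t$, then $p\le n<k(s+1)$. In both cases $p\le k(s+1)+2|A|$. By~\eqref{eq:count} and Lemmas~\ref{lem:splits} and~\ref{lem:closest},
\[
Q\le n-r+k+2|A|+(k+1)s\le n-r+k+2\eta_A+\eta_R(k+1)L . \qedhere
\]
\end{proof}

\section{Extensions and future work}\label{sec:extensions}

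Throughout this section, $t=\floor{n/k}$.

\subsection{Small errors}\label{sec:small}

The parameter $k$ affects the run only if the budget is exhausted.

\begin{corollary}\label{cor:small}
If $\eta_R L<\floor{n/k}$, then Algorithm~\ref{alg:main} makes at most $n-r+1+2\eta_A+2\eta_R L$ clean queries.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:closest} and~\ref{lem:splits} give $s\le\eta_R L<t$. Insert Lemma~\ref{lem:paid} into~\eqref{eq:count}.
\end{proof}

In particular, the consistency is at most $n-r+1$ for every $k\le n$, in place of $n-r+k$. This matches the lower bound of~\cite[Lemma~A.1]{EHLLMS}. We have not tried to optimize the coefficient $2$ of $\eta_R L$. The non-robust algorithm of~\cite[Lemma~3.6]{EHLLMS} has coefficient $1$.

\subsection{Unit weights}\label{sec:unit}

We also recover the unweighted result~\cite[Theorem~2.3]{EHLLMS}, which previously had its own algorithm.

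\begin{corollary}
If all weights are equal, then Algorithm~\ref{alg:main} makes at most
\[
\min\Big\{n-r+k+\eta_A+\eta_R(k+1)L,\ \Big(1+\frac1k\Big)n\Big\}
\]
clean queries.
\end{corollary}

\begin{proof}
All of $B_d$ now precedes $E\setminus B_d$. In the proof of Lemma~\ref{lem:paid}, an entry that follows an entry outside $B_d$ therefore lies outside $B_d$ itself, and the bound improves to $p\le s+1+|A|$. The proof of Theorem~\ref{thm:main} then goes through with $|A|$ in place of $2|A|$.
\end{proof}

\subsection{Beyond matroids}\label{sec:general}

The exchange axiom entered only through Lemma~\ref{lem:closest} and the equality $|G|=r$. Let $\cI$ be any nonempty downward-closed family, fix any order of $E$, and run Algorithm~\ref{alg:main} with an arbitrary nonempty set $D\subseteq E$ in place of $B_d$. The remaining arguments apply unchanged. They show that the algorithm returns the greedy set $G$ after at most
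\[
\min\Big\{n-|G|+k+2\,|G\setminus D|+(k+1)\,|D\setminus G|\,\ceil{\log_2|D|},\ \Big(1+\frac1k\Big)n\Big\}
\]
queries.

Eberle et al.\ ask whether a clean rank oracle allows better bounds in the weighted setting. Our algorithm uses blocks only to accept elements, so it pays for each of the $n-r$ rejections. A rank query can also reject a whole block at once, and it would be interesting to see what the same scheme achieves with both kinds of test.

\end{document}
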